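\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{sle}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A minimal cellular structure of the space of branched coverings of the sphere in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bar X_{g,n}$ be the Diaz--Edidin--Natanzon--Turaev compactification of the space of $n$-fold branched coverings of the sphere by a surface of genus $g$. Zvonilov and Orevkov made it a finite $CW$-complex. We show that, up to homotopy and after inverting $n!$, its cells of dimension at most $g+1$ reduce to a single cell in each even dimension. This range does not depend on $n$, and among such ranges it is optimal up to $O(\sqrt g)$.
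\end{abstract}

\section{Introduction}
Fix $n\ge2$ and a closed connected oriented surface $\Sigma$ of genus $g$, and put $\ell=2g+2n-2$. We write $\bar X=\bar X_{g,n}$ for the space $\bar X_{\Sigma,n}$ of isomorphism classes of $n$-fold branched coverings $\Sigma\to S^2$ and their degenerations \cite{ZO1}. It is the compactification of the Hurwitz space introduced in \cite{DE} and \cite{NT}. Taking critical values with multiplicities defines the Lyashko--Looijenga map
$$LL\colon\bar X\to\Sym^\ell S^2=\CP^\ell .$$
Zvonilov and Orevkov \cite{ZO2} proved that $\bar X$ is a finite $CW$-complex whose cells are indexed by graphs of coverings. We ask how many cells are really needed.

Our main result answers this in dimensions up to $g+1$, away from the primes $\le n$. For all $g$ and $n$, the map
$$LL_*\colon H_i(\bar X;\Z[1/n!])\to H_i(\CP^\ell;\Z[1/n!])$$
is an isomorphism for $i\le g+1$ (Theorem \ref{main}). Hence, after inverting $n!$, the space $\bar X$ has a cellular model which in this range has one cell in each even dimension and no other cells (Corollary \ref{cells}).

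The range is asymptotically optimal. Let $d(g,n)$ be the least degree in which $LL_*$ is not a rational isomorphism. We construct additional homology classes (Theorem \ref{sharp}), and obtain
$$g+2\le d(g,n)<g+n+\frac{2g}{n-4}+14\qquad(n\ge9,\ g\ge7n).$$
Thus $d(g,n)/g\to1$ whenever $n\to\infty$ and $n/g\to0$. For $g\ge162$ we get
$$g+2\le\min_n d(g,n)<g+2\sqrt{2g}+19 .$$
We do not determine $d(g,n)$ exactly, and we do not treat the primes $\le n$.

Diaz and Edidin \cite{DE} used a cell decomposition of $\bar X$ to study the homology of the open Hurwitz space. Homological stability for open Hurwitz spaces is proved in \cite{EVW,LL,Ma}, and for spaces of nonsingular coverings in \cite{B2}, in ranges that depend on the group or on the degree. These results do not give the homology of $\bar X$, which is compact and in general singular \cite{D}. We know of no earlier stability theorem for it.

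Several of our tools are borrowed. The algebra $R_n$ below is the ring of components of \cite{EVW}, where bounds on its syzygies were first related to stability; see \cite{WZ,S} for its structure. Localization at central elements of this ring is used in \cite{LL}. Bar complexes are used for Hurwitz spaces in \cite{ETW}, and the bisimplicial description follows \cite{B1}. The induction in Lemma \ref{Q} is modelled on the Koszul filtrations of \cite{CTV}.

Section \ref{space} describes $\bar X$ combinatorially. Section \ref{syz} bounds the syzygies of $R_n$ independently of $n$. The main result is proved in Section \ref{stable}, and the additional classes are constructed in Section \ref{extra}.

\section{Coverings as labelled configurations}\label{space}
\subsection{Labels}
Put $[n]=\{1,\dots,n\}$. Let $\cR_n$ be the monoid of words in the transpositions $t_{ab}\in S_n$, modulo the Hurwitz moves $t\cdot t'=(tt't^{-1})\cdot t$. An element $r$ has a \emph{weight} $|r|$ (its length), a product $\sigma(r)\in S_n$, and a partition $\pi(r)$ of $[n]$ into \emph{blocks}. The blocks are the orbits of the group generated by its letters. We call $r$ \emph{connected} if it has one block.

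We use the classical uniqueness theorem for simple coverings of a disk (see \cite[Proposition 4]{ZO1} and the references there) in the following form. \emph{An element $r$ is determined by $\sigma(r)$, $\pi(r)$ and the number of its letters in each block $\beta$. If $\sigma(r)$ has $c_\beta$ cycles in $\beta$, this number equals $|\beta|+c_\beta-2+2g_\beta$. The integer $g_\beta\ge0$ is arbitrary for $|\beta|\ge2$, and is zero for $|\beta|=1$.}

It follows that the elements $x_{ab}=t_{ab}^2$ are central, and that
\begin{equation}\label{rel}
rx_{ac}=rx_{bc}\quad\text{if $a,b$ lie in one block of $r$ and $c\ne a,b$.}
\end{equation}
Let $\cR^0$ be the commutative monoid generated by the $x_{ab}$. All elements with a given permutation $\sigma$ are $\cR^0$-multiples of the shortest one.

Take a point of $\bar X$ and a point $w\in S^2$, and number the sheets near $w$. The monodromy of a generic perturbation over $w$ gives an element of $\cR_n$, the \emph{label} of $w$. Its blocks correspond to the points over $w$ and its cycles to their branches. The numbers $g_\beta$ are the local genera of \cite{ZO1}, and the weight is the multiplicity of $w$.

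Thus, once a system of arcs is chosen, a point of $\bar X$ with critical values among $w_1,\dots,w_m$ is a sequence $(r_1,\dots,r_m)$, up to renumbering the sheets. The product of the sequence must be connected, of weight $\ell$, and with trivial permutation. When critical values collide, their labels are multiplied.

\subsection{The grid decomposition}\label{grid}
We use the cells of \cite{DE}; compare \cite[Remark 1]{ZO2}. Write $S^2=[0,1]^2/\partial$, and call the collapsed boundary $\infty$. Draw $p$ vertical and $q$ horizontal lines inside the square. Let $X_{p,q}\subset\bar X$ be the finite set of points whose critical values lie at the $pq$ crossings or at $\infty$.

Collapsing a strip and inserting an empty line make $X_{\bullet,\bullet}$ a bisimplicial set. Moving the lines gives continuous maps $X_{p,q}\times\Delta^p\times\Delta^q\to\bar X$. Every point has a unique smallest grid, so we get a bijection $|X_{\bullet,\bullet}|\to\bar X$. It is a homeomorphism, because the source is a finite complex and $\bar X$ is Hausdorff \cite{ZO1}. There is one $0$-cell and there are no $1$-cells, so $\bar X$ is simply connected.

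\section{Syzygies of the algebra of labels}\label{syz}
\subsection{Bounded modules}
Let $\F$ be a field and $R_n=\F\cR_n$. Modules are left modules graded by weight. Call a module $M$ over a connected graded algebra $B$ \emph{$d$-bounded up to $i$} if $\Tor_j^B(\F,M)$ vanishes in weights $>2j+d$ for all $j\le i$. Call it \emph{$d$-bounded} if this holds for every $i$. We use the following standard rules.
\begin{enumerate}
\item[(B1)] An extension of $d$-bounded modules is $d$-bounded.
\item[(B2)] If $M$ has a resolution whose $j$-th term is $(d+2j)$-bounded, then $M$ is $d$-bounded.
\item[(B3)] Let $L$ be a $(B,A)$-bimodule, free over $A$ and $0$-bounded over $B$. If $N$ is $d$-bounded over $A$, then $L\otimes_AN$ is $d$-bounded over $B$.
\item[(B4)] If a left ideal $J$ is $2$-bounded up to $i$, then $B/J$ is $0$-bounded up to $i+1$.
\end{enumerate}
Rule (B3) follows from (B2) and a minimal resolution of $N$. The first three rules also hold with ``up to $i$'' added throughout.

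For $T\subset[n]$, let $I_T\subset R_n$ be the ideal spanned by the elements having $T$ inside one block. For $c\notin S\subset[n]$, let $K_{c,S}$ be the ideal spanned by the elements in which the block of $c$ meets $S$.

\begin{pr}\label{IT}
If $|T|\ge2$, then $I_T$ is $(2|T|-3)$-bounded over $R_n$. Every $K_{c,S}$ is $1$-bounded.
\end{pr}

The second assertion follows from the first by (B2). Indeed, $K_{c,S}=\sum_{a\in S}I_{\{a,c\}}$ has a Mayer--Vietoris resolution whose $j$-th term is the sum of the $I_{S'\cup\{c\}}$ over $S'\subset S$ with $|S'|=j+1$.

We prove the first assertion by induction on $n$. For $n=2$, the ideal is free on a generator of weight $1$. In the next two subsections $n\ge3$, and the proposition is assumed for $A=R_{n-1}$.

\subsection{Degeneration at the last sheet}
Put $V=[n-1]$, $t_a=t_{an}$ and $x_a=t_a^2$. Here $K_{c,S}$ denotes the ideal of $A$, and $K_c=K_{c,V\setminus\{c\}}$.

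Filter $R_n$ increasingly by the number of letters $t_a$ in a word, and let $B$ be the associated graded algebra. For $r\in\cR_{n-1}$, the following relations hold in $B$:
$$t_at_b=0\ \ (a\ne b),\qquad rt_a=t_{\sigma(r)a}\,r,\qquad rx_a=rx_b\ \ (a,b\text{ in one block of }r).$$
The first comes from $t_at_b=t_{ab}t_a$. Therefore $B$ is spanned by
\begin{equation}\label{basis}
r,\qquad rt_a,\qquad rx_a\ (\text{one $a$ from each block}),\qquad rt_a^k\ (k\ge3,\ \{a\}\text{ a block}).
\end{equation}
These words represent distinct elements of $\cR_n$, so they form a basis of $B$.

Consider the pairs $(U,K)$ of the three kinds
$$(\varnothing,0),\qquad(\{c\},K_{c,S}),\qquad(\{c,c'\},K_{c,\{c'\}}).$$
Select from \eqref{basis} the elements $r\notin K$, and the elements $rt_c^k$ with $k\ge1$, $c\in U$ and $\{c\}$ a block of $r$. The remaining basis elements span a left ideal $J$. Put $Q(U,K)=B/J$. In particular, $Q(\varnothing,0)=A$.

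\begin{lem}\label{Q}
Every $Q(U,K)$ is $0$-bounded over $B$.
\end{lem}
\begin{proof}
These modules are $0$-bounded up to $0$. Suppose that all of them are $0$-bounded up to $i$. For the rest of the proof, all bounds are meant up to $i$. By (B4), it suffices to show that each $J$ is $2$-bounded. By (B3), a $d$-bounded $A$-module is $d$-bounded over $B$ when the $t_a$ act by zero.

Put $E_S=\sum_{a\in S}Bx_a$. By \eqref{basis}, right multiplication by $x_c$ identifies $Q(\{c\},K_{c,S})$ with $E_{S\cup\{c\}}/E_S$. Hence every $E_S$ is $2$-bounded, and $B/E_V$ is $0$-bounded.

The ideal $J$ contains $E_{V\setminus U}$. If $|U|\le1$, the quotient $J/E_{V\setminus U}$ has a filtration whose factors are the $A$-modules
\begin{equation}\label{factors}
K,\qquad At_a\ \ (a\notin U),\qquad K_ct_c\ \ (c\in U).
\end{equation}
All of these are $2$-bounded.

If $U=\{c,c'\}$, the quotient has further basis elements $rx_c$, where $U$ is a block of $r$. Together with $K_ct_c$ they span a submodule $M$. The quotient by $M$ is filtered by the other modules in \eqref{factors}, so it remains to bound $M$.

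The bimodule $B/E_V=A\oplus\bigoplus_at_aA$ is free over $A$. By (B3), the module
$$(B/E_V)\otimes_AK_c=K_c\oplus\bigoplus_{a\in V}K_ct_a$$
is $1$-bounded. Right multiplication by $t_c$ maps it onto $M$ and raises weights by $1$. The kernel is the $2$-bounded $A$-module
$$K_{c,V\setminus U}\,t_c\oplus\bigoplus_{a\ne c}K_ct_a .$$
By (B2), $M$ is $2$-bounded.
\end{proof}

\begin{lem}\label{BT}
For nonempty $T\subset V$, the module $B^T=B/\sum_{a,b\in T}B(x_a-x_b)$ is $0$-bounded.
\end{lem}
\begin{proof}
If $|T|=1$, then $B^T=B$. In general, $B^T$ has the basis \eqref{basis} with all blocks meeting $T$ merged into one. Let $c'\in T$ and $c\notin T$. The kernel of $B^T\to B^{T\cup\{c\}}$ is generated by $x_c-x_{c'}$, of weight $2$. Compare the bases. Right multiplication by this generator identifies the kernel with $Q(\{c,c'\},K_{c,T})$ if $|T|=1$, and with $Q(\{c\},K_{c,T})$ otherwise. Now apply Lemma \ref{Q} and (B2).
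\end{proof}

\subsection{The induction step}
\begin{proof}[Proof of Proposition \ref{IT}]
By the spectral sequence of the filtered bar complex, it suffices to bound $\operatorname{gr}I_T$ over $B$.

If $T=[n]$, then $\operatorname{gr}I_T$ is filtered by the $A$-modules $I_Vt_a$ and $I_Vx_1$. These are copies of $I_V$ with weights raised by at most $2$. They are $(2n-3)$-bounded over $A$, and so over $B$ by Lemma \ref{Q} and (B3).

Otherwise we may assume, by symmetry, that $T\subset V$. Consider $A$-modules with an additional grading $N=\bigoplus_\pi N_\pi$ by partitions of $V$, such that $rN_\pi\subset N_{\pi\vee\pi(r)}$. Let $F(\pi)$ be the algebra generated by the $t_a$, with relations $t_at_b=0$ for $a\ne b$, and $x_a=x_b$ for $a,b$ in one block of $\pi$. Define a $B$-module
$$\widetilde N=\bigoplus_\pi F(\pi)\otimes N_\pi,\qquad t_a(f\otimes v)=t_af\otimes v,\qquad r(f\otimes v)=\sigma(r)(f)\otimes rv .$$
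The functor $N\mapsto\widetilde N$ is exact. It takes $I_T\subset A$ to $\operatorname{gr}I_T\subset B$. If $N$ is free on a generator whose partition has a single non-singleton block $T'$, then $\widetilde N$ is a shifted copy of $B^{T'}$.

Take a minimal free resolution of $I_T$ over $A$, graded by partitions. We claim that all its generators are of this kind. Fix $\pi$ and keep only the components indexed by refinements of $\pi$. This gives a minimal resolution of $(I_T)_{\le\pi}$ over $A_{\le\pi}=\bigotimes_{\beta\in\pi}A_\beta$, where $A_\beta$ is generated by the transpositions in $\beta$. The module $(I_T)_{\le\pi}$ is zero unless $T$ lies in a block $\beta$. In that case it is induced from the factor $A_\beta$, and so is its minimal resolution. Hence a generator with partition $\pi$ occurs only if all the other blocks are singletons.

Applying the functor, we resolve $\operatorname{gr}I_T$ by sums of modules $B^{T'}$. In the $j$-th term their generators have weight at most $2j+2|T|-3$. Lemma \ref{BT} and (B2) finish the proof.
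\end{proof}

\begin{sle}\label{tor}
For all $n$ and all $i\ge1$, the space $\Tor_i^{R_n}(\F,\F)$ vanishes in weights greater than $2i-1$.
\end{sle}
\begin{proof}
We must show that the augmentation ideal of $R_n$ is $1$-bounded. It is an extension of the augmentation ideal of $R_{n-1}$ by the $1$-bounded ideal $K_{n,[n-1]}$. The quotient $R_{n-1}=R_n/K_{n,[n-1]}$ is $0$-bounded, so (B1), (B3) and induction apply.
\end{proof}

\section{Cell structure in the stable range}\label{stable}
In this section $\F$ is algebraically closed and $n!\ne0$ in $\F$. Homology has coefficients in $\F$ unless stated otherwise. We first show that $LL_*$ is an isomorphism in each fixed degree for large $g$. We then use Corollary \ref{tor} to obtain the range.

\subsection{Coverings of the plane}
Let $Y_r$ be the space of labelled configurations in the open square with product $r$, the sheets being numbered near a corner. We write $H^{BM}$ for Borel--Moore homology.

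\begin{lem}\label{plane}
If $|r|=m\ge1$, then $H^{BM}_j(Y_r)=0$ for $j<(m+3)/2$.
\end{lem}
\begin{proof}
Filter $\bigsqcup_{|r|=m}Y_r$ by the number $p\ge1$ of occupied vertical lines. Each stratum is a disjoint union of products of $\mathbb R^p$ with $p$ spaces of configurations on a line. Their weights $m_1,\dots,m_p$ are positive and sum to $m$. The Borel--Moore cellular complex of the $k$-th factor is the weight $m_k$ part of the reduced bar complex of $R_n$. By Corollary \ref{tor}, its homology lies in degrees $\ge(m_k+1)/2$. So the homology of the stratum lies in degrees $\ge(m+3p)/2$.
\end{proof}

\subsection{Normalization}
Let $Z_{p,q}$ be the set of isomorphism classes of $n$-fold coverings by nonsingular, possibly disconnected surfaces, branched only at the grid crossings and $\infty$. Thus we retain only the permutations $\sigma(r)$ of the labels. Let $Z=|Z_{\bullet,\bullet}|$. This complex has finitely many cells in each dimension. Normalizing the covering surface defines a cellular map $\bar X\to Z$.

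\begin{lem}\label{Z}
The space $Z$ has the homology of a point.
\end{lem}
\begin{proof}
The complement of the crossings and $\infty$ retracts onto the dual graph of the grid. Therefore $Z_{p,q}$ is the quotient of the set
$$(S_n^p)^{q+1}\times(S_n^q)^{p+1}$$
of edge labellings by the group $S_n^{(p+1)(q+1)}$ of renumberings at the vertices. A face map deletes a row or a column of vertices and composes the edges across it.

For a nonempty set $E$, the simplicial set $[q]\mapsto E^{q+1}$ is contractible. Hence both factors above and the group have contractible realizations, and so does the homotopy quotient. All stabilizers are subgroups of $S_n$. The quotient and the homotopy quotient therefore have the same $\F$-homology.
\end{proof}

\subsection{Gluings}
Fix an $n$-fold covering $f$ by a nonsingular, possibly disconnected surface. A \emph{gluing} over $w\in S^2$ is a label whose permutation is the local monodromy of $f$ at $w$. The gluings over $w$ form a commutative monoid, a quotient of $\cR^0$. We grade it by $\deg x_{ab}=1$. Let $G_j$ be the space of configurations of gluings of total degree $j$ that make the surface connected.

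\begin{lem}\label{glue}
For fixed $f$ and $i$, the map $G_j\to\Sym^jS^2$ induces an isomorphism on $H_i$ for all large $j$.
\end{lem}
\begin{proof}
Take an ordered triangulation of $S^2$ with the critical values of $f$ among its vertices, and regard it as a simplicial set $\mathcal T$. For $\tau\in\mathcal T_q$, let $M_\tau$ be the monoid of gluings over the open simplex carrying $\tau$. The space of all configurations of gluings is the realization of $[q]\mapsto\prod_{\tau\in\mathcal T_q}M_\tau$. Its face maps specialize and multiply the gluings.

Let $\Lambda$ be the corresponding simplicial monoid algebra, and let $I\subset\Lambda$ be the ideal spanned by the connected configurations. Taking degrees gives a map of $\Lambda$-modules $I\to\Lambda'=\F[\Z\mathcal T]$. We have
$$\pi_iI=\bigoplus_jH_i(G_j),\qquad\pi_i\Lambda'=H_i(\CP^\infty)\otimes\F[y^{\pm1}],$$
the latter by the Dold--Thom theorem. The normalized $i$-cycles of $I$ form an ideal in the noetherian ring $\Lambda_i$. So $\pi_iI$ is finitely generated over $\pi_0\Lambda$.

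Let $\chi\colon\pi_0\Lambda\to\F$ be an algebra homomorphism. Localizing each level at $\chi$ localizes the homotopy groups of a module. This is clear if we invert only degeneracies of elements of $\Lambda_0$. The remaining localization is flat and does not change $\pi_0$ of the ring. Its cone vanishes after tensoring with the localized ring, and so has no lowest nonzero homotopy group.

Suppose that $\chi$ does not vanish on all the $x_{ab}$. We claim that $I_\chi\to\Lambda'_\chi$ is an isomorphism. The value $\chi(x_{ab})$ is locally constant as the pair of sheets moves. By \eqref{rel}, the condition ``$a=b$ or $\chi(x_{ab})\ne0$'' is an equivalence relation on the sheets. Let $\beta$ be a class with at least two elements.

Suppose that $a\in\beta$ and $a'$ come together at a ramification point, and choose $b\in\beta\setminus\{a\}$. Either $b=a'$, or $\chi(x_{a'b})=\chi(x_{ab})\ne0$ by \eqref{rel}. In both cases $a'\in\beta$. So $\beta$ is invariant under monodromy and determines a union of components.

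If $\beta=[n]$, the localization inverts every $x_{ab}$. By \eqref{rel} this turns each $M_\tau$ into $\Z$, and it turns $I$ into the unit ideal. The claim follows.

If $\beta\ne[n]$, every connected configuration glues some $a\in\beta$ to some $c\notin\beta$. Choose $b\in\beta\setminus\{a\}$. The element $x_{ab}-x_{cb}$, placed at that gluing, annihilates the configuration. It also annihilates $\Lambda'_q$, while its $\chi$-value is nonzero. Thus $I_\chi=\Lambda'_\chi=0$, and the claim is proved.

The kernel and cokernel of $\pi_iI\to\pi_i\Lambda'$ are therefore supported at the ideal generated by the $x_{ab}$. The kernel is finitely generated, hence finite-dimensional. For even $i$, the image is a nonzero graded $\F[y]$-submodule of $\F[y^{\pm1}]$, so it contains all large degrees. For odd $i$, the target is zero.
\end{proof}

\begin{pr}\label{qual}
For fixed $n$ and $i$, the map $LL$ induces an isomorphism on $H_i$ for all large $g$.
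\end{pr}
\begin{proof}
Consider $\bar X\to Z\times\CP^\ell$ over an open cell of $Z$. Let the cell be represented by a covering $f$ with branch divisor $D_f$. Over it, the map is the product of the identity of the cell with
$$G_j/\operatorname{Aut}f\to\Sym^jS^2\to\Sym^\ell S^2 .$$
Here $2j+\deg D_f=\ell$, and the second arrow is $D\mapsto2D+D_f$. Both $2$ and $|\operatorname{Aut}f|$ are invertible in $\F$. By Lemma \ref{glue}, the composite is an isomorphism on homology in degrees $\le i+1$ for large $g$. There are finitely many cells of dimension $\le i+1$. Filtering by the skeleta of $Z$ and using Lemma \ref{Z} gives the result.
\end{proof}

\subsection{The range}
\begin{te}\label{main}
For all $g\ge0$ and $n\ge2$, the map
$$LL_*\colon H_i(\bar X_{g,n};\Z[1/n!])\to H_i(\CP^\ell;\Z[1/n!])$$
is bijective for $i\le g+1$ and surjective for $i=g+2$.
\end{te}
\begin{proof}
The spaces are finite complexes, so it suffices to work over each of the fields $\F$. Let $C=\bigoplus_gC_*(\bar X_{g,n})$ be the sum of the cellular complexes of Subsection \ref{grid}, graded by the weight $\ell$. Let $P=(\F\cR^0)^{S_n}$. This is a finitely generated algebra over which $\F\cR^0$ is finite. Denote its augmentation ideal by $\mathfrak m$. The elements of $P$ are central and invariant, so they act on $C$ by multiplying the label at $\infty$.

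In the same way, let $C'$ be the cellular complex of the space of divisors of even degree that are effective outside $\infty$. Then $C'=C_*(\CP^\infty)\otimes\F[y^{\pm1}]$, where $y$ adds $2\cdot\infty$. The map $LL_*\colon C\to C'$ is $P$-linear if every $x_{ab}$ acts on $C'$ as $y$. Let $E$ be its cone.

Let $\Gamma$ denote tensoring with the extended \v Cech complex on homogeneous generators of $\mathfrak m$. It computes local cohomology. By Proposition \ref{qual}, each $H_i(E)$ vanishes in large weights. So it is $\mathfrak m$-torsion, and $\Gamma E\simeq E$. The connected element of $\cR^0$ of weight $2n-2$ lies in $\mathfrak m$ and acts invertibly on $C'$, so $\Gamma C'\simeq0$. Hence $H_{i+1}(E)\cong H_i(\Gamma C)$. It remains to show that this group vanishes in weight $\ell$ for $i\le g+1$.

Filter $C$ by the weight $m$ lying outside $\infty$. The successive quotients are the $S_n$-coinvariants, hence direct summands, of the complexes
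$$\bigoplus_{|r|=m}N_r\otimes C_*^{BM}(Y_r).$$
Here $N_r$ is the $\F\cR^0$-module spanned by the labels $r'$ such that $rr'$ is connected and $\sigma(rr')=1$.

Filter $N_r$ by the partition $\pi(r')$. A partition with $u$ non-singleton blocks gives a factor $\F[y_1,\dots,y_u]\,r_0$. Each $y_k$ has weight $2$ and raises the genus of one block, and $|r_0|\le2n-2u$. The local cohomology of this factor lies in cohomological degree $u$ and in weights $\le2n-4u$. If $u=0$, it lies in weight $0$. In all cases its weights are at most $2n-4u'$, where $u'=\max(u,1)$.

A contribution to $H_i(\Gamma C)$ in weight $\ell$ thus requires $m\ge2g-2+4u'$ and $H^{BM}_{i+u}(Y_r)\ne0$. By Lemma \ref{plane},
$$i\ge\frac{m+3}2-u\ge g+u'+\frac12>g+1 .\qedhere$$
\end{proof}

\begin{sle}\label{cells}
There are a finite simply connected $CW$-complex $K$ and a $\Z[1/n!]$-homology equivalence $K\to\bar X_{g,n}$ such that, in dimensions $\le g+1$, the complex $K$ has exactly one cell in each even dimension and none in odd dimensions. These numbers of cells are the least possible.
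\end{sle}
\begin{proof}
Since $\bar X$ is simply connected, we can use the construction of minimal cell structures \cite[Proposition 4C.1]{H} with $n!$ inverted. Start with a point. Given $K^{i-1}$, the relative Hurewicz theorem lets us attach one $i$-cell for each member of a smallest generating set of $H_i(\bar X,K^{i-1};\Z[1/n!])$. For $i\le g+1$, induction and Theorem \ref{main} identify this group with $H_i(\CP^\ell;\Z[1/n!])$. In dimension $2\ell+1$ the group is free, and the process stops. The Betti numbers show that no cell of dimension $\le g+1$ can be spared.
\end{proof}

\section{Additional cells}\label{extra}
The map $LL$ has nonzero degree, so it is surjective on rational homology. A nonzero kernel in degree $d$ therefore forces an additional $d$-cell in every cellular model.

\begin{te}\label{sharp}
Let $n\ge9$ and $g\ge7n$. Then $LL_*$ has a nonzero kernel on $H_d(\bar X_{g,n};\mathbb Q)$ for some
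$$d<g+n+\frac{2g}{n-4}+14 .$$
\end{te}

We construct a cycle and a cocycle with nonzero pairing, using real coefficients. Call the sheets $3,\dots,n$ \emph{leaves}, and divide them into two sets $\cU$ and $\cV$. Choose an even number $s$ and, for each leaf $k$, a nonempty proper subset $J_k\subset[s]$. Assume that:
\begin{enumerate}
\item[(a)] $\cU$ is divided into pairs of leaves with equal sets $J_k$, and these sets have even size;
\item[(b)] $|J_k|\ne|J_{k'}|$ for $k\in\cU$ and $k'\in\cV$;
\item[(c)] the sets $J_k$ with $k\in\cU$ cover $[s]$, and so do those with $k\in\cV$.
\end{enumerate}
Put
$$\mu=\sum_{k\in\cU}|J_k|,\quad\nu=\sum_{k\in\cV}|J_k|,\quad e=s+\mu+\nu,\quad g=e-n+1,\quad d=2e-\mu .$$
We show that $LL_*$ has a nonzero kernel on $H_d(\bar X_{g,n})$, and then choose the parameters.

\subsection{The cycle}
Let $\bar W=(S^2)^e$, with coordinates $z_i$ for $i\in[s]$ and $u_{ki}$ for $i\in J_k$. Let $W\subset\bar W$ be the complement of the divisors $u_{ki}=z_j$, where $k\in\cU$ and $j\in[s]$.

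Choose $\varepsilon_{ki}\in\{1,2\}$ for $k\in\cU$, and put $\varepsilon_{ki}=1$ for $k\in\cV$. Define $\varphi_\varepsilon\colon\bar W\to\bar X$ as follows. Take $n$ copies of the sphere. Glue sheet $1$ to sheet $2$ over each $z_i$, and sheet $k$ to sheet $\varepsilon_{ki}$ over $u_{ki}$. Labels at coinciding points are multiplied.

By \eqref{rel}, the restriction of $\varphi_\varepsilon$ to the divisor $u_{ki}=z_j$ does not depend on $\varepsilon_{ki}$. Hence the alternating sum of the $\varphi_\varepsilon$ annihilates chains in these divisors. Together with Poincar\'e--Lefschetz duality, it defines a map
$$\Phi\colon H^\mu(W)\cong H_d(\bar W,\bar W\setminus W)\to H_d(\bar X).$$
The composition $LL\circ\varphi_\varepsilon$ does not depend on $\varepsilon$, so $LL_*\Phi=0$.

\subsection{The cocycle}
Choose disjoint round disks $D_1,\dots,D_s\subset\mathbb C$ with centres $c_i$. Put $S_i=\{1,2\}\cup\{k:i\in J_k\}$. For the moment fix $i$ and a leaf $k_0\in S_i\cap\cU$. Consider the nonconstant functions
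$$f(\zeta)=c+a_1\zeta+\frac{a_2}\zeta+\sum_{k\in S_i\setminus\{1,2\}}\frac{a_k}{\zeta-p_k},$$
where the $p_k$ are distinct and nonzero, and $p_{k_0}=1$. Put $p_1=\infty$ and $p_2=0$.

Clearing denominators in $f(\zeta)=w$ gives a family of coverings of the $w$-sphere, with sheets over $\infty$ numbered by $S_i$. When $a_k=0$, sheet $k$ is a separate sphere attached at $\zeta=p_k$. The parameters $(c,a,p)$ form a complex manifold of dimension $2|S_i|-2$. They are determined by the covering, since the $\zeta$-sphere is the only component with more than two nodes and poles.

The space of all such numbered coverings of genus $0$, degenerations included, has the same dimension. It is a normal complex space, being the normalization of $\Sym^{2|S_i|-2}\mathbb C$ in the Hurwitz covering (cf.\ \cite{DE,D}). Hence our family is an open subset of it.

Let $O_i$ be the part of the family with all critical values in $D_i$. Define a compact oriented submanifold $\Pi_i\subset O_i$ by the following conditions:
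\begin{itemize}
\item[$-$] $c=c_i$, and $\|a\|$ equals a small positive constant;
\item[$-$] the numbers $|p_k|$, for the leaves $k$, are distinct constants;
\item[$-$] $p_k$ is constant for $k\in\cV$.
\end{itemize}
Then $\Pi_i$ is the product of a sphere and a torus $T_i$ of dimension $|S_i\cap\cU|-1$. Its codimension is $2(|S_i|-1)-|S_i\cap\cU|$. So $\Pi=\prod_i\Pi_i$ has codimension $d$ in $\prod_iO_i$.

Insert these coverings over the disks $D_i$ into the trivial $n$-fold covering. This maps $\prod_iO_i$ onto an open subset of $\bar X$, namely its quotient by the permutations of sheets that preserve every $S_i$. The sum of the translates of $\Pi$ by this group is dual to an invariant class with compact support. Descending it and extending by zero, we obtain $\alpha\in H^d(\bar X)$.

\subsection{The pairing}
\begin{pr}\label{pair}
There is a class $\omega\in H^\mu(W)$ with $\langle\alpha,\Phi(\omega)\rangle\ne0$.
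\end{pr}
\begin{proof}
We must intersect the maps $\varphi_\varepsilon$ with the translates $\rho\Pi$, for $\rho\in S_n$.

All components of a covering in $O_i$ have degree one exactly when a single coefficient $a_j$ is nonzero. The covering is then a \emph{star with centre $j$}: every other sheet $k\in S_i$ is attached to sheet $j$, over the distinct points $f(p_k)$. These points are holomorphic coordinates on the manifold of stars with centre $j$. That manifold meets $\Pi_i$ transversally in $S^1\times T_i$. Here $S^1$ is parametrized by $\arg a_j$, and the induced orientation is the same for every $j$.

Consequently, $\varphi_\varepsilon^{-1}(\rho\Pi)$ is a union of oriented tori $\prod_i(S^1\times T_i)$ in $W$. Up to an overall sign, $\langle\alpha,\Phi(\omega)\rangle$ is the sum of the integrals of $\omega$ over these tori, alternating in $\varepsilon$.

Suppose that on such a torus some disk $D_i$ contains none of the points $z_j$. Then the $i$-th factor contracts in $W$, and the torus contributes nothing. We may therefore assume that each disk contains exactly one $z_j$.

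Every star then contains a node joining sheets $1$ and $2$, and has one of them as its centre. Since $\bigcap_iS_i=\{1,2\}$, the permutation $\rho$ preserves $\{1,2\}$. Counting the nodes on a leaf gives $|J_{\rho k}|=|J_k|$, so $\rho$ preserves $\cV$ by (b). By (c), every star contains a leaf from $\cV$, and such leaves are attached only to sheet $1$. Hence every centre is sheet $1$, and all $\varepsilon_{ki}=1$.

The permutations $\rho=1$ and $\rho=(12)$ give, in particular, the tori
$$\Theta\colon\ z_i=c_i,\ \ u_{ki}=c_i+a_1p_k;\qquad\Theta'\colon\ z_i=c_i,\ \ u_{ki}=c_i+a_2/p_k,$$
where $a$ and $p$ are the parameters of the $i$-th disk. Let $\mathcal G$ be the group of permutations of the coordinates that permute the $z_i$ and carry the coordinates of each leaf onto those of some leaf. The tori that remain are exactly $\gamma\Theta$ and $\gamma\Theta'$ for $\gamma\in\mathcal G$.

The coordinates of the leaves in $\cV$ can be contracted in $W$. Both $\Theta$ and $\Theta'$ then deform to the torus on which each $u_{ki}$ with $k\in\cU$ circles $z_i$. Their orientations differ by the sign $\prod_i(-1)^{\dim T_i}=(-1)^{\mu-s}=1$. Thus
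\begin{equation}\label{sum}
\langle\alpha,\Phi(\omega)\rangle=\pm2\sum_{\gamma\in\mathcal G}\int_{\gamma\Theta}\omega .
\end{equation}

Let $\lambda\in\mathbb R^s$ satisfy $\sum_i\lambda_i=0$, and let $u,u'$ be coordinates of leaves in $\cU$. Put
$$\eta(\lambda;u,u')=\sum_i\lambda_i\,d\arg\frac{u-z_i}{u'-z_i}.$$
This is a combination of differentials of arguments of cross-ratios, so it is a closed form on all of $W$. Suppose that $u$ circles $z_i$ with angle $\theta$, and $u'$ circles $z_{i'}$ with angle $\theta'$. On such a torus the form is cohomologous to $\lambda_i\,d\theta-\lambda_{i'}\,d\theta'$.

Choose generic vectors $\lambda^1,\dots,\lambda^{s-1}$ of this kind. List the coordinates of each leaf $k\in\cU$ as $u_k^1,u_k^2,\dots$, and let $u,u'$ be the first two coordinates of one fixed leaf. Put
$$\omega=\bigwedge_{k\in\cU}\ \bigwedge_{j=1}^{|J_k|}\eta(\lambda^j;u_k^j,u),$$
except that the zero factor $\eta(\lambda^1;u,u)$ is replaced by $\eta(\lambda^1;u,u')$.

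On a torus $\gamma\Theta$, the two factors belonging to $u$ and $u'$ give
$$(\lambda^1_i\lambda^2_{i'}-\lambda^1_{i'}\lambda^2_i)\,d\theta\wedge d\theta'.$$
So $d\theta$ may be dropped from all the other factors. Summing over the permutations of the coordinates of a leaf now produces a determinant, doubled for the fixed leaf. Permuting the leaves of $\cU$ introduces no signs, because the numbers $|J_k|$ are even. Hence \eqref{sum} is a nonzero multiple of
$$\sum_{\tau\in S_s}\ \prod_{k\in\cU}\det\bigl(\lambda^j_{\tau(i)}\bigr)_{1\le j\le|J_k|,\ i\in J_k}.$$
By (a), each summand is a square. It is nonzero for generic vectors, because $|J_k|<s$.
\end{proof}

\subsection{The choice of parameters}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m=|\cU|$ be the even number among $n-6$ and $n-5$. Then $m\ge4$, and $|\cV|$ is $3$ or $4$. For even $s\ge12$, choose the sets $J_k$ as follows.
\begin{itemize}
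\item[$-$] One leaf of $\cV$ has $J_k=[s-1]$. The other leaves of $\cV$ have sets of size at most $3$ containing $s$. For these other leaves, $\sum(|J_k|-1)=\delta$ is any of $0,1,2,3$.
\item[$-$] One pair in $\cU$ has $J_k=[s-2]$. The other pairs have sets containing $s-1$ and $s$, of any even sizes from $4$ to $s-2$.
\end{itemize}
Conditions (a)--(c) hold. Moreover, $\nu\le s+5$ and $g=2s-3+\delta+\mu-m$. The number $\mu$ can be any multiple of $4$ from $2(s-2)+4(m-2)$ to $m(s-2)$. We thus obtain every $g$ with
$$4s+3m-15\le g\le G(s),\qquad\text{where }G(s)=(s-3)(m+2)+3 .$$

Given $g\ge7n>G(10)$, take the least even $s$ with $G(s)\ge g$. Then $s\ge12$, and $g>G(s-2)\ge4s+3m-15$, so this $g$ occurs. The inequality $g>G(s-2)$ also gives $s<g/(n-4)+5$. By Proposition \ref{pair}, the kernel of $LL_*$ is nonzero in degree
$$d=e+s+\nu\le g+n+2s+4<g+n+\frac{2g}{n-4}+14 .\qedhere$$
\end{proof}

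\begin{sle}
For $g\ge162$ we have $g+2\le\min_nd(g,n)<g+2\sqrt{2g}+19$.
\end{sle}
\begin{proof}
Apply Theorem \ref{main}, and Theorem \ref{sharp} with $n=4+\lceil\sqrt{2g}\,\rceil$.
\end{proof}

\end{document}
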